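\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\eps{{\varepsilon}}
\def\rme{{\rm e}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\bfa{{\bf a}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sz}{sz}

\begin{document}

\title[Powers of $3$ with a simple binary representation]
{Effective results on powers of $3$ with a simple binary representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11A63, 11J68, 11J87, 68R15}
\keywords{Digital problems, factor complexity, Thue--Siegel method}

\begin{abstract}
Bugeaud showed, ineffectively, that only finitely many integers composed of given primes
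and not divisible by $b$ have a base-$b$ representation whose complexity stays below a given
linear function. We bound their number effectively, in terms of $b$, of that function and of the number
of primes only. We also bound their size effectively, outside at most one interval
$[X,X^N]$ for each of the given primes not dividing $b$.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec1}

We are concerned with the following question:

\medskip
{\it How many powers of $3$ can have a simple binary representation, and how large can they be?}
\medskip

When simplicity is measured by the number of nonzero digits, finiteness is due to Senge and
Straus \cite{SS73} and effective bounds to Stewart \cite{Ste80}; see also \cite{BuKa18}.
We measure it, as in \cite{Bu26,St26}, by the factor complexity. Throughout, $b\ge2$ and $C\ge2$
are integers. For a finite word $\bfa$, let $p(\ell,\bfa)$ be the number of its distinct factors of length
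$\ell$. For a positive integer $x$, let $p(\ell,x)$ be this number for the base-$b$
representation of $x$. We put
$$
\cX=\cX(b,C)=\{0\}\cup\{x\ge1:\ p(\ell,x)\le C\ell\ \text{ for every }\ell\ge1\}.
$$
This set contains the powers of $b$ and the integers whose digits form a Sturmian word.
Every block of consecutive digits of an element of $\cX$ represents an element of $\cX$.
For a finite set $S$ of primes, $[x]_S$ is the largest divisor of $x$ composed of primes from $S$.

Bugeaud \cite[Theorem 1.2]{Bu26} proved that only finitely many $x$ in $\cX$ not divisible by $b$
satisfy $[x]_S=x$. (His statement is phrased with prefixes of infinite words and tolerates a limited
number of final zeros, which can simply be deleted.) The proof uses the Schmidt Subspace Theorem and
bounds neither the size nor the number of these integers. A bound for the number of
subspaces would not suffice to count them. Indeed, the inequality expressing a long repetition in the digits of $3^m$ survives
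multiplication by $3^j$ for all $j$ up to a fixed fraction of $m$, and these solutions lie on one line.
The effective results known to us cover much smaller classes of words, namely high powers of a word
\cite[Theorem 1.6]{Bu26}, and words with at most $\ell$ factors of a given length $\ell$, treated by Stephan \cite{St26}.

Here is what we obtain for powers of $3$.

\begin{theorem}\label{three}
There is an effectively computable integer $N$, depending only on $C$, such that at most $N$ powers
of $3$ belong to $\cX(2,C)$. Moreover, their exponents all lie in $[0,N]\cup[M,NM]$ for some integer $M$.
\end{theorem}

Our main result bounds the number of exceptions in Bugeaud's theorem effectively and
independently of the primes involved.

\begin{theorem}\label{count}
For every $t\ge1$ there is an effectively computable integer $N$, depending only on $b,C$ and $t$,
with the following property. If $\Gamma$ is a multiplicative group of positive rational numbers of rank
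at most $t$ and $a$ is a positive rational number, then $a\Gamma$ contains at most $N$ elements of $\cX$
not divisible by $b$.

In particular, for any set $S$ of $t$ primes, at most $N$ elements of $\cX$ not divisible by $b$ have
all their prime factors in $S$.
\end{theorem}

This is the kind of uniformity known for unit equations \cite{ESS02}. For instance, the number of $m\ge0$ such that
$ay^m$ is in $\cX(2,C)$ is bounded independently of the odd integers $a\ge1$ and $y\ge3$.

We turn to the size of the exceptions. Here it is enough that a fixed positive power of $x$ be
accounted for by the primes in $S$.

\begin{theorem}\label{location}
{\rm (i)} There is an effectively computable $k_0$, depending only on $b$ and $C$, such that
$p^{k_0}\nmid x$ whenever $p$ is a prime divisor of $b$ and $x$ is an element of $\cX$ not divisible by $b$.

{\rm (ii)} Let $\eps>0$ and $t\ge0$. There is an effectively computable $N$, depending only on $b,C,\eps$
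and $t$, with the following property. If at most $t$ primes of $S$ do not divide $b$, then the $x$ in $\cX$ such that
$$
b\nmid x,\qquad x>N,\qquad [x]_S\ge x^{\eps}
$$
lie in a union of at most $t$ intervals of the form $[X,X^N]$.
\end{theorem}

Thus Bugeaud's theorem is fully effective when every prime of $S$ divides $b$, as for the
decimal representations of powers of $2$ or $5$. In general we fall short of full effectivity.
Much as in Tatuzawa's form of Siegel's theorem \cite{Ta51}, one exceptional interval
for each prime not dividing $b$ remains, and we can neither exclude nor locate it.

These results rest on an effective comparison between two simple integers of very different
sizes, in which no set of primes appears. For a nonzero integer polynomial $P$, let $\|P\|$ be the sum of
the absolute values of its coefficients, and call $\sz(P)=\deg P+\log\|P\|$ its size. For an integer $D\ge1$
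and a real number $n>0$, a {\it $D$-expression of level $n$} is a nonzero integer $P(z_1,\ldots,z_D)$, where
$\sz(P)\le D$ and $z_1,\ldots,z_D$ are elements of $\cX$ not exceeding $b^n$. Every $x>1$ in $\cX$
is a $1$-expression of level $\log_bx$.

\begin{theorem}\label{two}
Let $D\ge1$ and $0<\eps<1$. There is an effectively computable $N$, depending only on $b,C,D$ and $\eps$,
with the following property. Let $x_1,x_2$ be $D$-expressions of levels $n_1,n_2$, where $n_1\ge N$ and
$n_2\ge Nn_1$, and put $J=\lceil n_2/n_1\rceil$. Then every common divisor of $x_1^J$ and $x_2$ which is
coprime to $b$ is less than $b^{\eps n_2}$.
\end{theorem}

Taking $x_1=y$ and $x_2=y^m$, we get a statement with no exceptional interval. It applies, for example,
to $b=2$ and $y=2^k\pm1$ with $k$ large.

\begin{corollary}
There is an effectively computable $N$, depending only on $b$ and $C$, such that $y^m\notin\cX$
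for every $m\ge N$ and every $y\ge N$ which is in $\cX$ and coprime to $b$.
\end{corollary}

Theorem \ref{two} is proved without the Subspace Theorem, by Thue's principle of playing two solutions against
each other; compare \cite{Bo82}. Our auxiliary polynomial lies in an ideal with two generators, which is
large for the same reason as in the work on greatest common divisors in \cite{BCZ03,CZ05,Le19,Xi21}. This
leaves enough room to require that all its monomials take nearly the same power of $b$ as value. The zero
estimate uses Roth's generalized Wronskians, together with a norm argument and a descent inspired by
Faltings \cite{Fa91}.

The Subspace Theorem is needed only for Theorem \ref{location}\,(i), which is trivial when $b$ is a prime power.
In general, $k_0$ is computed by a search, whose termination follows from our last result.
That result is ineffective, but makes no assumption on the complexity.

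\begin{theorem}\label{sharp}
Let $S$ be a finite set of primes and $\eps>0$. If $x$ is sufficiently large, is not divisible by $b$,
and has $n$ digits in base $b$, then
$$
[x]_S\le b^{\,p(\ell,x)+\ell}\,x^{\eps}\qquad\text{for every integer $\ell$ with }\eps n\le\ell\le n.
$$
\end{theorem}

The coefficient $1$ of $p(\ell,x)$ is best possible. Indeed, if $q\in S$ does not divide $b$ and $q^f$
has $k\le e$ digits, then $x=q^f(b^e+1)$ satisfies $[x]_S\ge b^{k-1}$ and $p(\ell,x)\le k+\ell$.
For comparison, \cite[Theorem 1.4]{Bu26} gives the bound $x^{3/4+\eps}$ for Sturmian words, and
\cite[Theorem 1.1]{Bu18} gives $x^\eps$ for integers with a bounded number of nonzero digits.

\section{Proof of Theorem \ref{two}}\label{sec2}

\subsection{Auxiliary results}
The first lemma uses first occurrences of factors, as is done in data compression; see \cite{KNP23}.

\begin{lemma}\label{words}
Let $\bfa$ be a word of length $n$, let $1\le\ell\le n$, and put $k=\lceil2n/\ell\rceil$. There is a list
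of at most $2k$ words, of total length less than $p(\ell,\bfa)+\ell$, such that $\bfa$ is a concatenation of
at most $2k^2$ members of the list.
\end{lemma}

\begin{proof}
Cut $\bfa$ into at most $k$ blocks of length at most $h=\lceil\ell/2\rceil$. For each block, mark the
interval of positions in $[1,n]$ occupied by its first occurrence in $\bfa$. The endpoints of these intervals
cut the set of marked positions into at most $2k$ disjoint intervals. The words read on them form our list,
and each block is a concatenation of at most $2k$ of these words.

For all but at most $\ell-1$ marked positions $i$, the window $[i-h+1,i-h+\ell]$ lies in $[1,n]$.
It contains the first occurrence of a block, so it is itself the first occurrence of a factor of
length $\ell$. Hence at most $p(\ell,\bfa)+\ell-1$ positions are marked.
\end{proof}

Let $\cE(M,N)$ denote the space of polynomials in $\Q[W_1,\ldots,W_s,U]$ of total degree at most $M$ in
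$W=(W_1,\ldots,W_s)$ and of degree at most $N$ in $U$.

\begin{lemma}\label{poly}
Let $k\ge1$ and $0<\sigma<1$. One can compute from $C,k,\sigma$ a multiple $T$ of $4$, with
$s:=\lfloor\sigma T\rfloor\ge1$, for which the following holds. If $L\ge1$ is an integer and $z_1,\ldots,z_k\in\cX$
are less than $b^{TL}$, then there are a point $\xi=(w_1,\ldots,w_s,b^L)$, with $w_j\in\cX$ and $w_j<b^L$, and
integer polynomials $F_i\in\cE(2,T)$ such that $\|F_i\|\le2T$ and $z_i=F_i(\xi)$ for $1\le i\le k$.
\end{lemma}

\begin{proof}
Take an integer $a\ge2k(C+2)/\sigma$ and a multiple $T\ge24ka^2/\sigma$ of $4a$. Complete the representation
of $z_i$ by leading zeros to a word of length $TL$. This word has at most $(C+1)\ell$ factors of length $\ell$.
By Lemma \ref{words} with $\ell=TL/a$, the integer $z_i$ is a sum of at most $8a^2$ terms $vb^e$, where $v$
is represented by a member of a list of at most $4a$ words of total length at most $(C+2)TL/a$.

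Expand each $v$ in base $b^L$ and write each $b^e$ as $b^r$ times a power of $b^L$, with $0\le r<L$.
Take for the $w_j$ all these digits and all these numbers $b^r$, completed by zeros. They belong to $\cX$,
and at most $k((C+2)T/a+4a+8a^2)\le\sigma T$ of them are needed. Each $z_i$ is then a sum of at most $T+8a^2$ terms
$w_jw_{j'}(b^L)^d$ with $d<T$.
\end{proof}

A subspace $R$ of $\cE(M',N')$ is called {\it stable} if $ZG\in R$ whenever $G\in R$, $Z$ is one of the
variables, and $ZG\in\cE(M',N')$. The next lemma is a weak form of Macaulay's bound for Hilbert functions.

\begin{lemma}\label{growth}
Let $R\subset\cE(M',N')$ be stable and let $d(M,N)$ be the dimension of the image of $\cE(M,N)$ in
$\cE(M',N')/R$. For $1\le M\le M'$ and $1\le N\le N'$, we have
$$
d(M,N)\ge\rme^{-s(M'-M)/M}\,\frac{N}{N'}\,d(M',N').
$$
\end{lemma}

\begin{proof}
Order the monomials by their degree in $W$, then lexicographically. For $k\le M'$, let $O_k$ be the set of
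monomials of $\cE(k,N')$ which are not leading monomials of elements of $R$. Then $\#O_k=d(k,N')$ and, by
stability, $W_jm\in O_k$ implies $m\in O_{k-1}$. Therefore
\begin{align*}
k\,\#O_k&=\sum_{m\in O_k}(k-\deg_Wm)+\sum_{j=1}^s\sum_{m\in O_k}\deg_{W_j}m\\
&\le\sum_{m\in O_{k-1}}\Bigl(k-\deg_Wm+\sum_{j=1}^s(1+\deg_{W_j}m)\Bigr)=(k+s)\,\#O_{k-1}.
\end{align*}
This gives $d(M',N')\le\rme^{s(M'-M)/M}d(M,N')$. The same argument for $R\cap\cE(M,N')$, with the single variable
$U$ in place of $W$, gives $k\,d(M,k)\le(k+1)\,d(M,k-1)$. Hence $d(M,N')\le\frac{N'+1}{N+1}d(M,N)$.
\end{proof}

\begin{lemma}\label{relations}
Let $\cE=\cE(M',N')$ have dimension $\nu$. There is $c_0$, effectively computable from $\nu$, such that, for all
$\xi\in\Z^{s+1}$, $h_0\ge1$ and $\kappa\ge c_0$, there are $h\in[h_0,\kappa^\nu h_0]$ and a stable subspace
$R\subset\cE$ with the following properties.
\begin{enumerate}
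\item[(a)] $R$ is the common kernel of linear forms with integer coefficients bounded by $\rme^{c_0h}$.
\item[(b)] Every element of $R$ vanishes at $\xi$.
\item[(c)] $R$ contains every element of $\cE$ which vanishes at $\xi$ and has integer coefficients bounded
by $\rme^{\kappa h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R(h)$ be spanned by the elements of $\cE$ which vanish at $\xi$ and have integer coefficients bounded by
$\rme^h$. For some $h=\kappa^ih_0$ with $0\le i\le\nu$, we have $R(h)=R(\kappa h)$. Call this space $R$.
Then (b) and (c) hold, and (a) follows from Cramer's rule. The same rule shows, for suitable $c_0$ and for each
variable $Z$, that $\{G\in R:ZG\in\cE\}$ is spanned by polynomials with integer coefficients bounded by
$\rme^{c_0h}$. Their products with $Z$ are in $R$, by (c).
\end{proof}

We write $\ord_\xi G$ for the multiplicity of a polynomial $G$ at a point $\xi$.

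\begin{lemma}\label{mult}
Let $r\ge1$ and $0<\theta\le1$. There is an effectively computable $B(r,\theta)$ with the following property.
If $\xi\in\Z^r$ and some nonconstant $G\in\Z[X_1,\ldots,X_r]$ satisfies $\ord_\xi G\ge\theta\sz(G)$, then a nonzero
integer polynomial of size at most $B(r,\theta)$ vanishes at $\xi$.
\end{lemma}

\begin{proof}
The Mahler measure ${\rm M}$ is multiplicative and satisfies
${\rm M}(H)\le\|H\|\le2^{r\deg H}{\rm M}(H)$; see \cite{Ma62}. Hence the sizes of the irreducible factors of $G$
add up to at most $(r+1)\sz(G)$. So some nonconstant irreducible factor $H$ satisfies
$$
\mu:=\ord_\xi H\ge\theta'\sz(H),\qquad\theta'=\theta/(r+1).
$$
If $\mu=1$, we are done.

Let $\mu\ge2$. We may assume that $H$ has degree $k\ge1$ in $X_r$. The resultant $G'$ of $H$ and
$\partial H/\partial X_r$ with respect to $X_r$ is nonzero, and Sylvester's determinant gives
$\sz(G')\le3k\sz(H)$. Now form this determinant from the expansions in powers of $X_r-\xi_r$. The entries of
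the column attached to $(X_r-\xi_r)^j$ have multiplicity at least $\mu-1-j$ at
$\xi'=(\xi_1,\ldots,\xi_{r-1})$. Put $\nu=\min\{k,\mu\}$, so that $\nu\ge\theta'k$. Then
$$
\ord_{\xi'}G'\ge\sum_{j=0}^{\nu-1}(\mu-1-j)\ge\frac{\nu\mu}4\ge\frac{\theta'^2}{12}\sz(G').
$$
In particular $G'(\xi')=0$. This is impossible if $r=1$, and otherwise we conclude by induction on $r$.
\end{proof}

We also use two classical facts; see \cite[Chapter V]{Schm80}. By Siegel's lemma, $m$ homogeneous linear equations
in $n>m$ unknowns, with integer coefficients bounded by $H\ge1$, have a nonzero integer solution bounded by
$(nH)^{m/(n-m)}$. And if $G_1,\ldots,G_k\in\Q[X_1,\ldots,X_r]$ are linearly independent, then some generalized
Wronskian $\det(\partial^{\mu_i}G_j)$, with derivatives of order less than $k$, is nonzero.

\subsection{Parameters and plan of the proof}
Assume that $g\ge b^{\eps n_2}$ is coprime to $b$ and divides $x_1^J$ and $x_2$. Put
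$$
q=\lceil200D/\eps\rceil,\qquad\sigma=\eps/(96qD),
$$
and let $T,s$ be given by Lemma \ref{poly} with $k=D$. We may assume $n_2\ge n_1\ge T$. For $k=1,2$, put
$L_k=\lfloor n_k/T\rfloor+1$, so that $n_k<TL_k\le2n_k$. Lemma \ref{poly} provides points $\alpha,\beta\in\Z^{s+1}$,
with last coordinates $b^{L_1},b^{L_2}$, and integer polynomials $F_1,F_2\in\cE(2D,DT)$ such that
$$
x_1=F_1(\alpha),\qquad x_2=F_2(\beta),\qquad\|F_k\|\le\rme^D(2T)^D.
$$
Put $J_1=J$, $J_2=1$, and
$$
M_k=2qDJ_ks,\quad M'_k=M_k+2DJ_k,\quad N_k=qDJ_kT,\quad N'_k=N_k+DJ_kT.
$$
Then $F_k^{J_k}\cE(M_k,N_k)$ is contained in $\cE_k:=\cE(M'_k,N'_k)$. Since $J_1TL_1+J_2TL_2\le6n_2$, we have
\begin{equation}\label{sizes}
N'_1L_1+N'_2L_2\le12qDn_2,\qquad M'_1L_1+M'_2L_2\le\eps n_2/4.
\end{equation}

Call a set $I\subset\{1,\ldots,s+1\}$ {\it $A$-free} if no nonzero integer polynomial of size at most $A$
vanishes at $\alpha_I=(\alpha_i)_{i\in I}$. The empty set is always $A$-free.

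\medskip\noindent
{\bf Claim.} {\it For every integer $A\ge1$ there are integers $\Phi(A)\ge A$ and $N(A)$, effectively computable from
$A,b,C,D,\eps$, such that, if $n_1$ and $n_2/n_1$ are at least $N(A)$, then no maximal $A$-free set is $\Phi(A)$-free.}
\medskip

The theorem follows from the Claim. Indeed, let $A_0=1$ and $A_{i+1}=\Phi(A_i)$. If $n_1$ and $n_2/n_1$ are at least
$N(A_i)$ for all $i\le2^{s+1}$, then the number of $A_i$-free sets decreases strictly more than $2^{s+1}$ times,
which is absurd.

To prove the Claim, fix $A$ and a maximal $A$-free set $I$. In the rest of this section, $c$ denotes a constant
effectively computable from $A,b,C,D,\eps$, whose value may change at each occurrence.

\subsection{An algebraic branch through $\alpha$}
Write $X=(X_i)_{i\in I}$. For $j\notin I$, there is a nonzero integer polynomial $G_j(X,X_j)$ of size at most $A$
vanishing at $\alpha$. Since $I$ is $A$-free, $G_j(\alpha_I,X_j)$ is not the zero polynomial. Replacing $G_j$
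by a suitable derivative with respect to $X_j$, we may assume that
$$
\sz(G_j)\le c,\qquad G_j(\alpha)=0,\qquad\Delta_j:=\frac{\partial G_j}{\partial X_j}(\alpha)\ne0.
$$
We follow the usual proof of Eisenstein's theorem. Put $\Delta=x_1b^{L_1}\prod_{j\notin I}\Delta_j$ and take new
variables $Y=(Y_i)_{i\in I}$ and $Z$. By Taylor's formula,
$$
G_j(\alpha_I+\Delta^2Y,\alpha_j+\Delta Z)=\Delta\Delta_j\bigl(Z-\Psi_j(Y,Z)\bigr),
$$
where $\Psi_j$ is an integer polynomial, each monomial of which is divisible by $Z^2$ or by some $Y_i$.
Choose $H=b^{cn_1}$ greater than $\Delta^2$ and all the $\|\Psi_j\|$, and put $\rho=H^{-2}$. For a power series
$\varphi=\sum\varphi_\mu Y^\mu$, set $|\varphi|_\rho=\sum|\varphi_\mu|\rho^{|\mu|}$. This norm is submultiplicative.

The iteration $Z\mapsto\Psi_j(Y,Z)$, started at $0$, preserves the inequality $|Z|_\rho\le1/H$ and converges
coefficientwise to a series $Z_j\in\Z[[Y]]$ without constant term. Put $\eta_i=\alpha_i+\Delta^2Y_i$ for $i\in I$ and
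$\eta_j=\alpha_j+\Delta Z_j$ for $j\notin I$. Then $G_j(\eta)=0$ for $j\notin I$, and
\begin{equation}\label{branch}
\eta_j(0)=\alpha_j,\qquad\eta_j-\alpha_j\in x_1b^{L_1}\Z[[Y]],\qquad|\eta_j-\alpha_j|_\rho\le1
\qquad(1\le j\le s+1).
\end{equation}

Identify $X_i$ with $\eta_i$ for $i\in I$. The field $\Q(\eta)$ is one of the residue fields of the finite
$\Q(X)$-algebra defined by the $G_j$. Only finitely many families $(G_j)$ have size at most $c$, and the residue fields
of each of these algebras can be computed, with a basis and a multiplication table over $\Q(X)$; see \cite{Se74}.
So $\Q(\eta)$ has a basis over $\Q(X)$, with at most $c$ elements, in which multiplication by $\eta_j$ has matrix
$\Theta^{-1}{\bf M}_j$. Here $\Theta$ and the nonzero entries of ${\bf M}_j$ are elements of $\Z[X]$ of size at
most $c$.

Put $E=M'_1+N'_1\le cJ$. For $G\in\cE_1$, let ${\bf M}(G)$ be the matrix of multiplication by $\Theta^EG(\eta)$.
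It depends linearly on $G$, and
\begin{equation}\label{matrix}
\text{for a monomial $m$, each entry $P$ of ${\bf M}(m)$ is in $\Z[X]$, with $\deg P\le cJ$, $\|P\|\le\rme^{cJ}$.}
\end{equation}

\subsection{The auxiliary polynomial}
Let $R_1=\{G\in\cE_1:G(\eta)=0\}$. This space is stable. It is the kernel of $G\mapsto{\bf M}(G)$, so by \eqref{matrix}
it is defined by linear forms with integer coefficients bounded by $\rme^{cJ}$. Let $R_2\subset\cE_2$ and $h$ be given by Lemma \ref{relations} for
the point $\beta$, with $h_0=J$ and with $\kappa$ to be chosen. Until $\kappa$ is chosen, the constants $c$ do not
depend on it. Put $V_k=\cE_k/R_k$, $r_k=\dim V_k$ and $r=r_1r_2$. Let $\cB_k$ be a set of monomials forming a basis
of $V_k$.

Let $\cU_k$ be the image of $F_k^{J_k}\cE(M_k,N_k)$ in $V_k$. We check that multiplication by $F_k^{J_k}$ preserves the linear
independence modulo $R_k$ of any set of monomials in $\cE(M_k,N_k)$. For $k=1$, this holds because $F_1(\eta)$ has constant
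term $x_1\ne0$. For $k=2$, by Lemma \ref{relations}\,(a) and Cramer's rule, a relation between the products could be
chosen with integer coefficients bounded by $\rme^{ch}$. As $F_2(\beta)\ne0$, the same combination of the monomials would vanish at $\beta$, and would
thus lie in $R_2$, provided that $\kappa\ge c$. Lemma \ref{growth} now gives
$$
\dim\cU_k\ge\rme^{-1/q}\frac q{q+1}\,r_k\ge\Bigl(1-\frac2q\Bigr)r_k.
$$
Hence $\cU=\cU_1\otimes V_2+V_1\otimes\cU_2$ has codimension at most $4r/q^2$ in $V_1\otimes V_2$.

Give $m_1\otimes m_2$, where $m_k\in\cB_k$, the weight $L_1\deg_Um_1+L_2\deg_Um_2$. By \eqref{sizes}, the weights are
covered by at most $25qD/\eps\le q^2/8$ intervals of length $\eps n_2/2$. So there are an integer $\tau\ge0$ and a set $\Sigma$
of at least $8r/q^2$ of these basis vectors, all with weights in $[\tau,\tau+\eps n_2/2]$.

Choose a basis of $\cU$ among the elements $F_1^Jm_1\otimes m_2$ and $m_1\otimes F_2m_2$, where $m_1,m_2$ are monomials.
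We look for a linear relation in $V_1\otimes V_2$ between this basis and $\Sigma$. The number of unknowns is between
$(1+4/q^2)r$ and $2r\le\rme^{cJ}$. There are $r$ equations, given by tensor products of the linear forms defining $R_1$ and $R_2$,
and their coefficients are integers bounded by $\rme^{ch}$. Siegel's lemma yields integer polynomials $Q,P_1,P_2$ in
two sets of variables, with $Q$ a linear combination of $\Sigma$, such that
\begin{equation}\label{aux}
Q\equiv F_1^JP_1+F_2P_2\pmod{R_1\otimes\cE_2+\cE_1\otimes R_2},\qquad0<\|Q\|\le\rme^{ch}.
\end{equation}
Here $Q\ne0$ because we started from a basis of $\cU$.

We now fix $\kappa$ greater than $c_0$ and than the constants $c$ met so far. Since $\dim\cE_2\le c$, we have
$h\le cJ$ from now on. Put
$$
f=Q(\eta,\beta)\in\Z[[Y]].
$$
This series is not zero. To see this, write $Q=\sum_{m\in\cB_1}m\otimes Q^{(m)}$. The series $m(\eta)$ are linearly
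independent over $\Q$, so $f=0$ would force $Q^{(m)}(\beta)=0$ for all $m$. By Lemma \ref{relations}\,(c), each
$Q^{(m)}$ would be in $R_2$. Being a linear combination of $\cB_2$, it would be zero.

\subsection{The series $f$ has high order}
By \eqref{branch}, we have $F_1(\eta)\in x_1\Z[[Y]]$. So \eqref{aux} shows that $g$ divides all the coefficients of $f$.
We also have $\eta_{s+1}\in b^{L_1}\Z[[Y]]$, so these coefficients are divisible by $b^\tau$, hence by $gb^\tau$.
On the other hand, \eqref{sizes}, \eqref{branch} and the choice of $\Sigma$ give
$$
|f|_\rho\le\|Q\|\,2^E\,b^{M'_1L_1+M'_2L_2}\,b^{\tau+\eps n_2/2}\le\rme^{cJ}b^{\tau+3\eps n_2/4}.
$$
Let $\omega$ be the order of $f$ at the origin. Then $gb^\tau\rho^\omega\le|f|_\rho$, and therefore
$$
b^{\eps n_2/4}\le\rme^{cJ}\,b^{cn_1\omega}.
$$
Since $J\le2n_2/n_1$, we have $\rme^{cJ}\le b^{\eps n_2/8}$ as soon as $n_1\ge c$. We conclude that
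\begin{equation}\label{order}
\omega\ge J/c.
\end{equation}
In particular $f$ is not constant, so $I$ is not empty.

\subsection{Completion of the proof}
Write $Q=\sum_{m\in\cB_2}Q_m\otimes m$ and $\lambda_m=m(\beta)$. The integer polynomial
$$
G(X)=\det\Bigl(\sum_{m\in\cB_2}\lambda_m{\bf M}(Q_m)\Bigr)
$$
is the norm of $\Theta^Ef$ from $\Q(\eta)$ to $\Q(X)$, so it is nonzero. By the Cayley--Hamilton theorem,
it is divisible by $f$ in $\Z[[Y]]$. Hence $\ord_{\alpha_I}G\ge\omega$.

It remains to eliminate the large numbers $\lambda_m$. Expand the determinant as a polynomial in the $\lambda_m$.
By \eqref{matrix} and \eqref{aux}, this expresses $G$ as a linear combination of at most $c$ integer polynomials of size at
most $cJ$. Among them choose a basis $H_1,\ldots,H_k$ of their span, and let $\Omega$ be a nonzero generalized Wronskian of
$H_1,\ldots,H_k$. Then $\sz(\Omega)\le cJ$. Replacing a suitable $H_i$ by $G$ multiplies $\Omega$ by a nonzero
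rational number. By \eqref{order}, if $J\ge c$, we get
$$
\ord_{\alpha_I}\Omega\ge\omega-k\ge\omega/2\ge\sz(\Omega)/c.
$$
By Lemma \ref{mult}, a nonzero integer polynomial of size at most $c$ vanishes at $\alpha_I$. We take for $\Phi(A)$
an integer exceeding $A$ and this last constant. This proves the Claim and Theorem \ref{two}.\qed

\section{Proofs of Theorems \ref{sharp} and \ref{location}}\label{sec3}

\subsection{Auxiliary result}
We use Schlickewei's $p$-adic version \cite{Schl77} of the Subspace Theorem, with the normalization $|p|_p=p^{-1}$.
The case $r=1$ is trivial.

\begin{theorem}\label{SST}
Let $S$ be a finite set of primes and let $c,\delta>0$. For $v\in S\cup\{\infty\}$, let $L_{1,v},\ldots,L_{r,v}$ be
linearly independent linear forms in $r$ variables with rational coefficients. The nonzero ${\bf y}\in\Z^r$ with
$$
\prod_{v\in S\cup\{\infty\}}\ \prod_{k=1}^r|L_{k,v}({\bf y})|_v\le c\,\bigl(\max_k|y_k|\bigr)^{-\delta}
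$$
lie, up to finitely many exceptions, in finitely many proper subspaces of $\Q^r$.
\end{theorem}

\subsection{Proof of Theorem \ref{sharp}}
We multiply $x$ by an almost invariant set of powers of $b$. This device comes from the theory of moving
targets \cite{RV97}. For other uses of the Subspace Theorem in high dimension in digital problems, see \cite{Ng26}
and the references there.

We may assume that $S$ contains the prime divisors of $b$. Suppose that there is a sequence of counterexamples $x$ tending
to infinity. By Lemma \ref{words}, after passing to a subsequence, we have
$$
x=\sum_{i=1}^Kw_{j(i)}b^{e_i},\qquad w:=w_1\cdots w_d\le[x]_S\,x^{-\eps}.
$$
Here $K$, $d$ and the map $i\mapsto j(i)$ are fixed, while the integers $w_j\ge1$ and $e_i\ge0$ vary with $x$.
By a diagonal argument, we may assume that each integer linear form in the $e_i$ is eventually constant or tends
to $\pm\infty$. Likewise, we may assume that each integer polynomial in the $w_j$ and $b^{e_i}$ which vanishes infinitely often
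vanishes eventually. We identify sequences which agree eventually.

Consider the products of $N$ of the sequences $b^{e_i}$, repetitions allowed. Let $\Lambda_N$ contain one representative of
each class of such products modulo constant factors, and put $\lambda_N=\#\Lambda_N$. The ratio of two distinct elements of $\Lambda_N$ tends to $0$ or to
infinity, so $\Lambda_N$ is totally ordered. Since $1\le\lambda_N\le(N+1)^K$, we can fix $N$ with
$\lambda_{N+1}\le(1+\eps/2)\lambda_N$.

List the sequences $w_ju$, where $1\le j\le d$ and $u\in\Lambda_{N+1}$, by decreasing $u$. Keep those which are not rational
linear combinations of earlier ones. We get linearly independent sequences $y_k=w_{j_k}u_k$, for $1\le k\le r$, and each $w_ju$ is a
linear combination of the $y_k$ with $u_k\ge u$.

For $u\in\Lambda_N$, we can thus write $xu=L_u(y_1,\ldots,y_r)$, where the rational linear form $L_u$ involves only indices
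$k$ for which $u_k/u$ is constant or tends to infinity. It involves at least one index $k(u)$ for which this ratio is constant,
since otherwise $|x|_p$ would tend to $0$ for every $p\mid b$, and $b$ would eventually divide $x$. The indices $k(u)$ are distinct, and $L_u$
involves $k(u')$ only if $u'\ge u$. Consequently, on replacing the coordinate form of index $k(u)$ by $L_u$ for every $u\in\Lambda_N$,
we obtain $r$ linearly independent forms.

Use these forms at each $p\in S$, and the coordinate forms at infinity. Each $u_k$ satisfies
$u_k\prod_{p\in S}|u_k|_p=1$, and each index $j$ occurs at most $\lambda_{N+1}$ times among the $j_k$. As $w\le x$, the double product in
Theorem \ref{SST} is
$$
\ll w^{\lambda_{N+1}}\,[x]_S^{-\lambda_N}\le x^{\eps\lambda_N/2}\,\bigl(w/[x]_S\bigr)^{\lambda_N}\le x^{-\eps/2}.
$$
Since $x\ll\max_k|y_k|\le x^{N+2}$, a fixed nontrivial linear relation between the $y_k$ holds infinitely often, hence eventually.
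This contradicts their independence.\qed

\subsection{Proof of Theorem \ref{location}}
(i) Let $p\mid b$. For $k\ge1$, let $\cX_k$ be the finite set of $x\in\cX$ with $x<b^k$, $b\nmid x$ and $p^k\mid x$.
Its elements satisfy $x\ge p^k$ and $[x]_{\{p\}}\ge x^{\log p/\log b}$. Theorem \ref{sharp}, with $\eps$ small and
$\ell=\lceil\eps n\rceil$, shows that $\cX_k$ is empty for large $k$. Membership in $\cX_k$ is decidable, so
testing $k=1,2,\ldots$ produces an integer $k$ with $\cX_k=\emptyset$. If $x\in\cX$ were divisible by $p^k$ and not by $b$, its last $k$ digits would
represent an element of $\cX_k$. Take for $k_0$ the largest of the integers $k$ found for the primes $p\mid b$.

(ii) We may assume $\eps<1$. By (i), the primes dividing $b$ contribute less than $x^{\eps/2}$ to $[x]_S$ once $x$ exceeds a
computable bound. This settles the case $t=0$. If $t\ge1$, then some $p\in S$ not dividing $b$ satisfies
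$[x]_{\{p\}}\ge x^{\delta}$, where $\delta=\eps/(2t)$.

Suppose that $x_1<x_2$ are two such integers with the same prime $p$, and put $J=\lceil\log x_2/\log x_1\rceil$.
Then $x_1^J$ and $x_2$ have a common divisor which is a power of $p$ and is at least $x_2^\delta$. Let $N$ be given by Theorem \ref{two} for
$D=1$ and $\delta$. If $x_1\ge b^N$, that theorem gives $x_2<x_1^N$. So each prime $p$ accounts for at most one interval.\qed

\section{Proofs of Theorems \ref{count} and \ref{three}}\label{sec4}

\subsection{Auxiliary result}
To count solutions of comparable size, we show that their ratio produces a new expression, whose level
depends only on the height of that ratio.

\begin{lemma}\label{ratio}
There are $D$ and $n_0$, effectively computable from $b$ and $C$, with the following property. Let $x,x'\in\cX$ be not
divisible by $b$, and write $x'/x=g/g'$ in lowest terms. If $gg'$ is coprime to $b$ and $n:=\log_b(gg')\ge n_0$, then
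$gg'$ divides a $D$-expression of level $n$.
\end{lemma}

\begin{proof}
In this proof, the constants $c$ are effectively computable from $b$ and $C$. Let $T,s$ be given by Lemma \ref{poly} with $k=2$ and $\sigma=1/200$.
Put $L=\lceil10n/T\rceil$. As $T\ge200$, we have $L\le n$ for $n\ge2$. The last $TL$ digits of $x$ and of $x'$ represent elements of $\cX$.
So there are $\xi=(w_1,\ldots,w_s,b^L)$ and $F,F'\in\cE(2,T)$, as in Lemma \ref{poly}, with
$$
F(\xi)\equiv x,\qquad F'(\xi)\equiv x'\pmod{b^{TL}}.
$$

Apply Lemma \ref{relations} to $\xi$ and $\cE=\cE(10s+2,7T/4)$, with $h_0=1$. Since $\frac37\rme^{-1/5}>\frac13$,
Lemma \ref{growth} provides a set $\cB$ of more than $\frac13\dim(\cE/R)$ monomials of $\cE(10s,3T/4)$ which are linearly independent modulo $R$.
Hence there are integer linear combinations $P,P',P''$ of $\cB$, not all zero, with
$$
PF+P'F'+P''U^T\in R.
$$
By Cramer's rule, their coefficients can be taken bounded by $\rme^{ch}$, with $c$ independent of $\kappa$. Fix
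$\kappa\ge\max\{c,c_0\}$. By Lemma \ref{relations}\,(c), $P,P',P''$ do not all vanish at $\xi$. Evaluating the relation at $\xi$, we see
that $a=P(\xi)$ and $a'=P'(\xi)$ are not both zero and that $b^{TL}$ divides $ax+a'x'$. Therefore $b^{TL}$ divides $x(ag'+a'g)$.

By Theorem \ref{location}\,(i), we have $\gcd(x,b^{TL})\le c$. Moreover,
$$
|ag'+a'g|\le c\,b^{(10s+3T/4)L}\,b^n\le c\,b^{9TL/10}.
$$
If $n_0$ is large enough, this forces $ag'+a'g=0$. Hence $aa'\ne0$, $g\mid a$ and $g'\mid a'$. The polynomial $PP'$ has size at most $c$
and the coordinates of $\xi$ are elements of $\cX$ not exceeding $b^n$. So $aa'=(PP')(\xi)$ is the required expression.
\end{proof}

\subsection{Proof of Theorem \ref{count}}
By Theorem \ref{location}\,(i), it is enough to count the elements of $\cX\cap a\Gamma$, not divisible by $b$, which have prescribed
valuations at the primes dividing $b$. Call their set $\mathcal Y$.

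Map a positive rational number $\gamma=g/g'$, in lowest terms, to the vector
$\lambda(\gamma)=(v_p(\gamma)\log_bp)_p$, indexed by all the primes. Its $\ell^1$-norm is
$|\lambda(\gamma)|=\log_b(gg')$. The real span of $\lambda(\Gamma)$ has dimension at most $t$. Comparing volumes, we can cover
its unit sphere by at most $9^t$ sets of diameter at most $1/2$.

Let $D,n_0$ be as in Lemma \ref{ratio}, and let $N_1\ge\max\{n_0,1\}$ be admissible in Theorem \ref{two} for this $D$ and $\eps=1/2$.
Colour a pair $x<x'$ in $\mathcal Y$ white if $|\lambda(x'/x)|<N_1$. Otherwise, colour it with one of the covering sets containing
the unit vector $\lambda(x'/x)/|\lambda(x'/x)|$.

Consider two pairs of the same colour, other than white. Let $g_k/g'_k$ be their ratios, $n_1\le n_2$ the norms, and $y,z$ the
unit vectors. With $J=\lceil n_2/n_1\rceil$, we have
$$
\log_b\gcd\bigl((g_1g'_1)^J,g_2g'_2\bigr)\ge n_2\sum_p\min\{|y_p|,|z_p|\}\ge n_2(1-|y-z|)\ge n_2/2.
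$$
By Lemma \ref{ratio}, $g_kg'_k$ divides a $D$-expression of level $n_k$. Theorem \ref{two} then gives $n_2<N_1n_1$.
For white pairs, the norm lies in $[\log_b2,N_1]$. So, for each colour, the norms lie in an interval $[\rho,K\rho]$, with $\rho>0$
and $K=N_1\log_2b$.

If all the pairs from a subset of $\mathcal Y$ have the same colour, then a volume comparison shows that this subset has at most $(2K+1)^t$
elements. There are at most $9^t+1$ colours. Ramsey's theorem now gives a bound for $\#\mathcal Y$ which is effectively computable from $K$ and $t$.\qed

\subsection{Proof of Theorem \ref{three}}
Take $b=2$. Apply Theorem \ref{count} to the group generated by $3$, and Theorem \ref{location}\,(ii) with $S=\{3\}$.\qed

\section{Concluding remarks}\label{sec5}

Theorem \ref{three} also bears on superlinear complexity. Let $\varphi$ be a computable, nondecreasing, unbounded function on the
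positive integers, growing as slowly as we please. For large $M$, let $C(M)$ be the largest $C\le M$ for which the integer $N$ of
Theorem \ref{three} is at most $\varphi(M)$. Then $C(M)$ is computable and tends to infinity. For all $m\le M$ with at most $\varphi(M)$
exceptions, the binary representation of $3^m$ has more than $C(M)\ell$ factors of some length $\ell$.

\medskip

We have not been able to remove the interval $[M,NM]$ from Theorem \ref{three}. Theorem \ref{two} would do so if we were given one
expression $x_1$ of sufficiently high level and with a large enough $3$-part. The natural candidate is $x_1=2^{2\cdot3^k}-1$. Its level is
$2\cdot3^k$, but it forces us to take $\eps$ of order $k3^{-k}$, and our proof then requires a much higher level.

\medskip

It is reported in \cite{Bl26} that effective forms of Vojta's conjecture for points of bounded degree were announced in December 2026.
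We have not examined these announcements, and nothing above depends on them.

\end{document}
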